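\documentclass{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\w}{\omega}
\newcommand{\rest}[1]{\!\upharpoonright_{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\nleT}{\nleqslant_{\mathrm T}}
\newcommand{\eqT}{\equiv_{\mathrm T}}
\newcommand{\YY}{\mathbb Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}

\title{A Borel maximal antichain of Turing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

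\begin{document}

\begin{abstract}
We construct an arithmetical maximal antichain in the nonzero Turing degrees. In particular, maximal antichains exist without the axiom of choice. More generally, we extend every countable antichain to a maximal antichain of finite Borel rank. To do so we show that every sufficiently strong oracle is the join of two members of one fixed antichain, and that every other oracle can be made strong in a way which leaves a recognisable mark on the members of that antichain which are added.
\end{abstract}

\maketitle

\section{Introduction}

Zorn's lemma provides maximal families of many kinds, and says nothing about what they look like. When the members of the family are real numbers, descriptive set theory lets us ask whether the appeal to choice was needed: can the family be Borel? Often it cannot. The standard example is Mathias's theorem \cite{Mathias} that no infinite maximal almost disjoint family is analytic. There are exceptions, however. Horowitz and Shelah \cite{HS} found a Borel maximal family of eventually different functions.

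In computability theory the first such families that one meets are the antichains of Turing degrees. We call a set of reals an \emph{antichain} if none of its members is computable, and none lies strictly below another in the Turing degrees. An antichain is \emph{maximal} if every real is Turing comparable with one of its members. (Computable reals are excluded since the least degree is comparable with everything.) Large Borel antichains are easy to come by; the reals of minimal degree form one. But this antichain is far from maximal. A 2-generic degree bounds no minimal degree \cite{Jockusch}, and so the reals incomparable with all of its members form a comeagre set.

\subsection{Definable maximal antichains}

The size and the definability of antichains were studied by Yu \cite{Yu} and by Chong and Yu \cite{CY09,CY16}. Yu showed that there is a nonmeasurable antichain. Chong and Yu showed that there is a thin $\Pi^1_1$ maximal antichain if and only if every real is constructible. Later they used higher randomness to answer a question of Jockusch's, proving in ZFC that some maximal antichain is null. These constructions rely on a well-ordering of the reals, and they leave open the question whether a maximal antichain can be Borel. As far as we are aware, it was not known whether ZFC proves that there is a $\Pi^1_1$ maximal antichain, or whether ZF proves that there is any. We answer all three questions.

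\begin{theorem} \label{thm:main}
There is an arithmetical set of reals, closed under Turing equivalence, which is a maximal antichain.
\end{theorem}

\begin{corollary} \label{cor:ZF}
It is provable in $\mathrm{ZF}$ that the nonzero Turing degrees have a maximal antichain whose union is both null and meagre.
\end{corollary}

With little extra work we can prescribe countably many members of the antichain. Theorem~\ref{thm:main} is the case $C=\emptyset$ of the following.

\begin{theorem} \label{thm:extension}
Every countable antichain~$C$ is contained in a maximal antichain which is closed under Turing equivalence and is arithmetical relative to a given enumeration of~$C$.
\end{theorem}

We have not tried to find the least possible Borel rank. We also do not know whether every Borel antichain extends to a Borel maximal one.

\subsection{Two ways of being comparable}

From now on we fix a countable antichain~$C$, and let~$r$ be the join of~$\emptyset'$ with an enumeration of~$C$. ``Arithmetical'' will mean arithmetical relative to~$r$. For a real~$x$ we write
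\[ x^* = (x\oplus r')''. \]
The map $x\mapsto x^*$ is injective and preserves~$\leT$.

Every real has to be caught by the antichain, either from below or from above. We will define a class~$\cU$ of \emph{strong} reals, each of which computes members of a fixed antichain~$\cK$. To a real~$x$ which is not strong we will assign a strong real $a(x)$ which computes it. The plan is to use~$\cK$ for the strong reals, and the reals~$a(x)$ for the others.

The two halves of this plan conflict. Being strong, $a(x)$ computes members of~$\cK$, and these have to be left out of the antichain. We may then have nothing left with which to catch some other strong real~$u$. The remedy is to write~$u$ as a join of members of~$\cK$ in many ways, and to limit the number of reals $a(x)$ which are responsible for their removal. If all of them are removed, then two are removed by the same~$a(x)$, and this $a(x)$ computes~$u$. The following proposition says that this can be arranged.

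\begin{proposition} \label{prop:main}
There are arithmetical classes~$\cU$ and~$\cK$, and an arithmetical map $x\mapsto a(x)$, with the properties below. The domain of the map is the class~$\cX$ of reals which are not in~$\cU$ and compute no member of~$C$. We call $x\in\cX$ a \emph{birthplace} of a real~$v$ if $v\leT a(x)$ and $v\nleT x$.
\begin{enumerate}
\item $\cU$ is closed upward under~$\leT$; $\cK$ is an antichain disjoint from~$\cU$; and~$r$ computes no member of $\cU\cup\cK$.
\item For all $x\in\cX$, $a(x)$ lies in~$\cU$, computes~$x$, and computes no member of~$C$.
\item Every $v\in\cU\cup\cK$ has only finitely many birthplaces, and each birthplace~$x$ of~$v$ satisfies $x^*\leT v^*$.
\item For every $u\in\cU$ there are $m\ge 1$ and $y_0,\dots,y_m\in\cK$, with at most~$m$ birthplaces between them, such that $y_l\oplus y_{l'}\eqT u$ whenever $l\ne l'$.
\end{enumerate}
\end{proposition}

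We derive the theorems from this proposition in Section~\ref{sec:assembling}. The remaining sections prove it.

\subsection{Two kinds of strength}

A strong real has two abilities. It can avoid certain small c.e.\ sets, much as a diagonally noncomputable function does; and it computes functions which leap over certain long intervals. Both are used to compute members of~$\cK$. A real may lack either one, and so we need two notions of forcing to define~$a(x)$. Each ability comes in continuum many versions. When we give one to~$x$ we choose a version which names~$x$, and we show that every new member of~$\cK$ bears this name. This is what bounds the number of birthplaces.

Several of the tools are well known. In Section~\ref{sec:patches} we extend a string so that a computation converges, and then forbid its output. This is how Jockusch and Soare \cite{JS} built a $\Pi^0_1$ class of pairwise incomparable sets, and a similar device appears in V'yugin's constructions of semi-measures (see \cite{HP}). In Section~\ref{sec:splitting} we use a function which is occasionally large to bound the search for such extensions, as Downey, Jockusch and Stob \cite{DJS} do to compute generic sets. We combine this with the familiar method of coding a real into generic sets which take turns. The forcing of Section~\ref{sec:solutions} uses the bushy trees of Kumabe and Lewis \cite{KL}; see Khan and Miller \cite{KM}. We separate continuum many problems by letting their parameters grow rapidly, an idea which goes back to work of Goldstern and Shelah \cite{GS} on cardinal invariants. We prove the facts that we need about all of these.

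\section{Assembling the antichain} \label{sec:assembling}

A real $x\in\cX$ may itself compute a member of~$\cK$ which ends up in the antichain. In that case we must not use~$a(x)$. This may in turn release further members of~$\cK$, and so we need to iterate.

\begin{proof}[Proof of Theorem~\ref{thm:extension}, assuming Proposition~\ref{prop:main}]
Let $\cE_0=\emptyset$. Let $\cE_{n+1}$ be the set of $x\in\cX$ which compute some $y\in\cK$ all of whose birthplaces are in~$\cE_n$. These sets increase with~$n$. Call $x\in\cX$ \emph{retained} if it is in none of them. Since members of~$\cK$ have finitely many birthplaces, we have:
\begin{itemize}
\item[($*$)] $x\in\cX$ is retained if and only if every $y\in\cK$ computable from~$x$ has a retained birthplace.
\end{itemize}
A \emph{top} is a real $a(x)$ with~$x$ retained. If $u\in\cU$ and $u\leT a(x)$ then~$x$ is a birthplace of~$u$, as $x\notin\cU$. So only finitely many tops compute a given top, and every top is computable from a top which is maximal among the tops under~$\leT$. Let~$\cA$ be the closure under Turing equivalence of the collection of:
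\begin{itemize}
\item the members of~$C$;
\item the maximal tops; and
\item the members of~$\cK$ which have no retained birthplace and compute no member of~$C$.
\end{itemize}

We check that~$\cA$ is an antichain. It contains no computable real, and each of the three parts is an antichain. No real in the last two parts computes a member of~$C$. By~(1) none is computable from a member of~$C$, and no member of~$\cK$ computes a top. Finally suppose that $y\in\cK$ is computable from a top~$a(x)$, with~$x$ retained. Either~$x$ is a birthplace of~$y$, or $y\leT x$ and ($*$) applies. In both cases~$y$ has a retained birthplace, and so is not in the third part.

For maximality, let~$u$ be a real which computes no member of~$C$ and no real from the third part. Then every member of~$\cK$ computable from~$u$ has a retained birthplace. If $u\notin\cU$ then~$u$ is retained by~($*$), and is computable from the top~$a(u)$. If $u\in\cU$, take $y_0,\dots,y_m$ as in~(4). Two of them share a retained birthplace~$x$, and so $u\leT a(x)$. Either way~$u$ is computable from a maximal top.

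It remains to see that~$\cA$ is arithmetical. By~(3), a quantifier over the birthplaces of $v\in\cU\cup\cK$ can be replaced by a quantifier over indices of reductions to~$v^*$. So it suffices to show that being retained is arithmetical. A \emph{certificate} for~$x$ is a finite sequence of members of~$\cX$, ending with~$x$, in which each term computes some member of~$\cK$ all of whose birthplaces occur earlier in the sequence. No term of a certificate is retained. Conversely, by~(3) and induction on~$n$, every $x\in\cE_n$ has a certificate all of whose terms~$t$ satisfy $t^*\leT x^*$. Hence $x\in\cX$ is retained if and only if it has no $x^*$-computable certificate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ZF}]
Let~$\cA$ be given by Theorem~\ref{thm:main}. If~$\cA$ is not null then by the zero-one law it is conull. Then for almost all $(x_0,x_1)$, both~$x_0$ and $x_0\oplus x_1$ are in~$\cA$ and $x_1\nleT x_0$, which is impossible. The argument for category is the same. That a given arithmetical formula defines a null and meagre maximal antichain is a $\Pi^1_2$ statement. By Shoenfield's absoluteness theorem it is provable in ZF once it is provable in ZFC.
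\end{proof}

\section{Patches, solutions and leaps} \label{sec:patches}

In this section we define the classes~$\cU$ and~$\cK$. The idea behind~$\cK$ is as follows. We pose a finite problem at each position $n<\w$. Each sequence~$y$ ``owns'' some positions, and distinct sequences own almost disjoint sets of positions. A member of~$\cK$ solves the problems at almost all the positions that it does not own, but cannot compute solutions for almost all the positions that it does own. So it cannot compute another member of~$\cK$.

\subsection{Atoms and words}

We partition~$\w$ computably into consecutive finite intervals, called \emph{blocks}. Elements of blocks are called \emph{atoms}. The blocks are grouped, in order, into finite \emph{rows}. Each block~$B$ in row~$n$ has a \emph{label}, which is a binary string of length~$n$, and two parameters $\lambda_B,q_B\ge 2$.

A \emph{letter} for position~$n$ is a triple $(W,\tau,c)$, where:
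\begin{itemize}
\item $W$ is a set of atoms from row~$n$, with $|W\cap B|\le\lambda_B^n$ for each block~$B$;
\item $\tau\subseteq\{0,\dots,n-1\}$; if $i\in\tau$ we say that the letter has a \emph{tick in column~$i$};
\item $c\in\{0,1,2\}$ is the \emph{code symbol}.
\end{itemize}
A \emph{word} of length~$n$ is a sequence of letters for the positions $0,\dots,n-1$. We let~$\YY$ be the space of infinite sequences of letters, one for each position. It is computably homeomorphic to Cantor space, and we use such a homeomorphism to regard its elements as reals, and reals as elements of~$\YY$. If~$y$ is a word or an element of~$\YY$ we write $W_n(y)$ for the first coordinate of its letter at position~$n$. We say that~$y$ has \emph{grade}~$g$ if $|W_n(y)\cap B|\le\lambda_B^g$ for all~$n$ and~$B$.

The sizes are chosen by recursion. Suppose that the rows before row~$n$ are defined, and contain~$N_n$ atoms. This determines the words of length at most~$n$. Let
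\[ P_n=\sum_{m\le n} m^2\,2^m\cdot\#\{\text{words of length }m\}, \qquad q_n=P_n+2^{N_n+1}. \]
Row~$n$ has $q_n^{n+1}$ blocks with each label, and so $M_n=2^nq_n^{n+1}$ blocks in all. We define these one at a time. If there are~$N_B$ atoms before the block~$B$ (counting those in earlier rows), we let
\[ \lambda_B=(M_n+1)2^{N_B},\qquad q_B=P_n\lambda_B^n+2^{N_B+1},\qquad |B|=q_B^{n+1}. \]

Fix a computable list $\rho_0,\rho_1,\dots$ of all words, without repetition and in order of length; so $|\rho_j|\le j$. Fix also a list $\Phi_0,\Phi_1,\dots$ of the Turing functionals from~$\YY$ to~$\YY$, each appearing infinitely often. We view each~$\Phi_e$ as a monotone computable map from words to words.

\subsection{Enumerating patches}

A \emph{request} at position~$n$ is a tuple $(\nu,e,g,Q)$, where~$\nu$ is a word of length~$n$, $e,g<n$, and $Q\subseteq\{0,\dots,n-1\}$. There are~$P_n$ requests at positions up to and including~$n$. We describe a computable construction which answers some requests. In the process it \emph{bans} some atoms and \emph{protects} others.

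At the beginning of stage~$s$, position~$s$ is born. It stays alive until it is killed. Its \emph{rank} is the number of positions below~$s$ which are alive at this time. A word or sequence~$y$ \emph{owns} a position of rank~$j$ if $\rho_j\preceq y$. The rank of~$n$ is at most~$n$, so whether~$y$ owns~$n$ depends only on $y\rest n$.

A \emph{candidate} at stage~$s$ for a request $(\nu,e,g,Q)$ at position~$n$ is a word $\eta\succ\nu$ of grade~$g$, with $n<|\eta|\le s$, such that:
\begin{itemize}
\item $|\Phi_e(\eta)|>n$;
\item $\eta$ has no ticks in columns from~$Q$ at positions $\ge n$; and
\item if $n<m<|\eta|$ and~$\eta$ does not own~$m$, then $W_m(\eta)$ contains an atom which has not yet been banned.
\end{itemize}
At stage~$s$ we look for the least living~$n$ at which some unanswered request has a candidate. If there is one, we choose such a request $(\nu,e,g,Q)$ and a candidate~$\eta$, and answer the request with the pair $(n,\eta)$. We then:
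\begin{itemize}
\item ban all atoms in $W_n(\Phi_e(\eta))$;
\item for each $m\in(n,|\eta|)$ not owned by~$\eta$, protect one unbanned atom from $W_m(\eta)$; and
\item kill all positions in $(n,s]$.
\end{itemize}
The pair $(n,\eta)$ is called a \emph{patch}. It \emph{starts} at~$n$, and its \emph{span} is the interval $[n,|\eta|)$. A sequence~$y$ \emph{follows} the patch if $\eta\prec y$. A position is \emph{true} if it is never killed.

\begin{lemma} \label{lem:patches} \
\begin{enumerate}
\item At most~$P_n$ patches start at or before~$n$. Row~$n$ contains at most~$P_n$ protected atoms, and each block~$B$ in it contains at most $P_n\lambda_B^n$ banned atoms. No protected atom is ever banned.
\item If $(n,\eta)$ is a patch then no position in $(n,|\eta|]$ is true.
\item There are infinitely many true positions $t_0<t_1<\cdots$. The rank of~$t_j$ is~$j$, and all later positions have greater rank. All patches starting at~$t_j$ are made before stage~$t_{j+1}$.
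\item If a request at a true position has a candidate at almost all stages, then it is answered.
\item Distinct elements of~$\YY$ own only finitely many common positions.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds in~(1) hold because each request is answered at most once. When an atom in row~$m$ is protected it is unbanned, and from then on position~$m$ is dead, so no further atoms in that row are banned. Part~(2) is immediate.

For~(3), position~$0$ is true. Suppose that $t_0,\dots,t_j$ are true, and are the only positions alive at the end of stage~$t_j$. From then on no patch is made which starts below~$t_j$, as it would kill~$t_j$. Let~$s$ be the last stage at which a patch starting at~$t_j$ is made, or $s=t_j$ if there is none. At the end of stage~$s$ only $t_0,\dots,t_j$ are alive. So $t_{j+1}=s+1$ has rank $j+1$ and is never killed. Part~(4) follows, as from stage~$t_j$ on the finitely many requests at~$t_j$ have the highest priority.

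For~(5), if two distinct sequences own a position of rank~$j$ then~$\rho_j$ is one of their finitely many common initial segments. By~(3), only finitely many positions have any given rank.
\end{proof}

\subsection{Solutions}

Let $Z\subset 2^\w$ be finite and nonempty. A set of atoms from row~$n$ is \emph{$Z$-valid} if it contains either a protected atom, or an unbanned atom from a block labelled $z\rest n$ for some $z\in Z$. In either case it contains an unbanned atom.

\begin{definition}
Let $y\in\YY$ have some grade $g<\w$.
\begin{enumerate}
\item $y$ is a \emph{solution} if for some finite nonempty~$Z$, $W_n(y)$ is $Z$-valid for almost all~$n$.
\item $y$ is a \emph{near-solution} if for some finite nonempty~$Z$, $W_n(y)$ is $Z$-valid for almost all~$n$ which~$y$ does not own. Any such~$Z$ is a \emph{tag set} of~$y$.
\end{enumerate}
\end{definition}

Validity in row~$n$ depends only on the first~$n$ bits of the members of~$Z$, and is decidable by~$\emptyset'$. So by compactness both notions are arithmetical.

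\begin{lemma} \label{lem:tags}
Let~$y$ be a near-solution. Only finitely many reals belong to every tag set of~$y$, and each of them is computable from $y\oplus\emptyset'$.
\end{lemma}

\begin{proof}
The first statement is clear. Suppose that~$z_1$ belongs to every tag set. Let $\{z_1,\dots,z_m\}$ be a tag set, listed without repetition, which gives validity at all unowned positions $n\ge p$. Let $\sigma\prec z_1$ be an initial segment of none of $z_2,\dots,z_m$. Consider the $m$-tuples of reals which give validity at all unowned $n\ge p$, and whose first entry is their only entry extending~$\sigma$. They form a $\Pi^0_1(y\oplus\emptyset')$ class, whose projection to the first coordinate is $\{z_1\}$.
\end{proof}

\subsection{Leaps and ticks}

Fix an $r'$-computable sequence $0=d_0<d_1<\cdots$ such that, letting $L_k=[d_k,d_{k+1})$:
\begin{itemize}
\item[(L1)] for every~$k$, every $y\in\YY$ owns a true position $n\in L_k$ such that all patches starting at~$n$ are made before stage~$d_{k+1}$;
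\item[(L2)] for every function $f\leT r$, $f(d_k)<d_{k+1}$ for almost all~$k$.
\end{itemize}
For (L1), note that if $|\rho_j|=d_k$ then $t_j\ge j\ge d_k$; so it suffices to make~$d_{k+1}$ greater than~$t_{j+1}$ for all such~$j$. For (L2) we use an $r'$-computable function which dominates all $r$-computable functions.

Assign computably to each~$k$ a \emph{colour}, which is a finite binary string, so that each colour is used infinitely often. For $z\in 2^\w$ we let $I(z)$ be the set of finite initial segments of~$z$, viewed as colours.

\begin{definition}
A function $h\colon\w\to\w$ \emph{leaps over} a colour~$\gamma$ if $h(d_k)\ge d_{k+1}$ for almost all~$k$ of colour~$\gamma$. For a real~$x$, we let $S(x)$ be the set of colours over which some $x$-computable function leaps.
\end{definition}

The members of~$\cK$ that we build from an oracle need not inherit its ability to leap. They will however keep a record of it.

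\begin{definition}
Let $y\in\YY$. Column~$i$ of~$y$ is \emph{quiet on~$L_k$} if the positions in~$L_k$ at which it has a tick can be covered by at most $d_k+3$ sets, each of which is either a singleton or the span of a patch followed by~$y$. We let $T(y)$ be the set of colours~$\gamma$ for which some column of~$y$ has infinitely many ticks, and is quiet on~$L_k$ for almost all~$k$ of colour~$\gamma$.
\end{definition}

\begin{lemma} \label{lem:colours} \
\begin{enumerate}
\item If $v\leT r$ then $S(v)$ and $T(v)$ are empty.
\item Let~$R$ be $S(v)$ or $T(v)$, and suppose that~$R$ is infinite. There is at most one~$z$ such that $R\setminus I(z)$ is finite, and this~$z$ is computable from~$v^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $S(v)$, (1) is just (L2). Suppose that column~$i$ of $v\leT r$ has infinitely many ticks. The oracle~$\emptyset'$ can list the finitely many patches which start at or before a given position. So given~$n$, $r$ can find $n+4$ ticks in this column at positions $\ge n$, no two of which lie in the span of one patch. By (L2), for almost all~$k$ the ticks found for $n=d_k$ lie in~$L_k$, and then the column is not quiet on~$L_k$.

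For~(2), uniqueness is clear. The set~$R$ is $\Sigma^0_3(v\oplus r')$, and so is c.e.\ in~$v^*$. Omitting finitely many elements, $v^*$ enumerates infinitely many initial segments of~$z$ and nothing else.
\end{proof}

\subsection{The two classes}

\begin{definition} \label{def:classes}
We let~$\cU$ be the class of reals~$u$ which compute a solution and for which $S(u)$ is infinite. We let~$\cK$ be the class of $y\in\YY$ such that:
\begin{itemize}
\item[(K1)] $y$ is a near-solution;
\item[(K2)] for every $v\in\YY$ computable from~$y$, there are infinitely many~$n$ owned by~$y$ such that all atoms in $W_n(v)$ are banned; and
\item[(K3)] $T(y)$ is infinite.
\end{itemize}
\end{definition}

\begin{lemma} \label{lem:antichain}
The classes~$\cU$ and~$\cK$ are arithmetical, and satisfy part~(1) of Proposition~\ref{prop:main}.
\end{lemma}

\begin{proof}
It is clear that both are arithmetical and that~$\cU$ is closed upward. By Lemma~\ref{lem:colours}, $r$ computes no member of either. By (K2), a member of~$\cK$ computes no solution, and so is not in~$\cU$. Suppose that $y,v\in\cK$ are distinct. By Lemma~\ref{lem:patches}(5) and (K1), $W_n(v)$ contains an unbanned atom for almost all~$n$ owned by~$y$. By (K2), $v\nleT y$.
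\end{proof}

\section{Splitting a strong oracle} \label{sec:splitting}

\begin{proposition} \label{prop:splitting}
For every $u\in\cU$ there is a finite nonempty $Z\subset 2^\w$ with the following property. For all $m\ge 1$ there are $y_0,\dots,y_m\in\cK$ such that:
\begin{enumerate}
\item $y_l\oplus y_{l'}\eqT u$ whenever $l\ne l'$; and
\item for all $l\le m$, $Z$ is a tag set of~$y_l$ and $S(u)\subseteq T(y_l)$.
\end{enumerate}
\end{proposition}

\subsection{Discussion}

Most of the time the sequences~$y_l$ agree. They copy a solution, list the bits of~$u$, and use column~$i$ to record the running time of the $i^{\text{th}}$ partial $u$-computable function. Now and then one of them follows a patch, in order to satisfy (K2).

A patch may contain ticks which record nothing, and too many such patches would prevent a column from being quiet. On the other hand we cannot insist that patches leave a column empty, since~$\Phi_e$ may be waiting for ticks in that column. We therefore allow the $b^{\text{th}}$ requirement to disturb a column $i<b$ only after that column has had~$b$ genuine ticks. If this never happens then the column is eventually empty, and the restriction costs nothing. It is important here that each requirement acts only once. This is why candidates have to respect the bans made before them: a ban remains useful even when its position is later killed.

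\subsection{Construction}

Fix a solution $w\leT u$ of grade~$g$, and a finite nonempty~$Z$ such that $W_n(w)$ is $Z$-valid for almost all~$n$. Since $S(u)$ is nonempty, there is a nondecreasing function $f\leT u$ with $f(d_k)\ge d_{k+1}$ for infinitely many~$k$. Let $\varphi^u_0,\varphi^u_1,\dots$ list the partial $u$-computable functions.

We build $y_0,\dots,y_m$ in steps. At the beginning of a step they are all defined up to the same length~$n$; we say that the step begins at~$n$. Some ticks will be called \emph{genuine}; these are the same in all of the sequences. For $e<\w$ and $l\le m$ we have a requirement with index $b=(m+1)e+l$. Let
\[ Q_b(n)=\{i<b \,:\, \text{column $i$ has fewer than $b$ genuine ticks before position $n$}\}. \]
At the step which begins at~$n$, requirement~$b$ \emph{needs attention} if it has not yet acted, $b,g<n$, $y_l\rest n$ owns~$n$, and the request $(y_l\rest n,e,g,Q_b(n))$ is answered by stage~$f(n)$. The step has two parts.

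\smallskip
\noindent\textbf{1.} If some requirement needs attention, the least such $b=(m+1)e+l$ acts. Let $(n,\eta)$ be the answer to its request. We extend~$y_l$ to~$\eta$. We extend each of the other sequences to the same length, using the letter $(W_p(w),\emptyset,2)$ at each position $p\in[n,|\eta|)$.

\smallskip
\noindent\textbf{2.} Whether or not a requirement acted, let~$p$ be the next position; we call it a \emph{common} position. We give all the sequences the letter $(W_p(w),\tau,c)$ at~$p$. Here~$c$ is the first bit of~$u$ not yet listed. We put $i<p$ into~$\tau$ if $\varphi^u_i(v)$ converges within~$p$ steps, with value at most~$p$, for all $v\le p^-$; where~$p^-$ is the position of the last genuine tick in column~$i$, or~$0$ if there is none. The ticks in~$\tau$ are genuine.

\subsection{Verification}

The construction is computable from~$u$. If $l\ne l'$, then the common positions are precisely those at which neither~$y_l$ nor~$y_{l'}$ has code symbol~$2$. So $y_l\oplus y_{l'}\eqT u$. Fix $l\le m$ and write $y=y_l$.

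The sequence~$y$ has grade~$g$. If~$y$ does not own~$n$, then no patch used for~$y$ starts at~$n$. So either $W_n(y)=W_n(w)$, or~$n$ lies strictly inside the span of such a patch, in which case $W_n(y)$ contains a protected atom. Thus~$y$ is a near-solution with tag set~$Z$.

\begin{claim}
The sequence~$y$ satisfies (K2).
\end{claim}

\begin{proof}
Suppose that $\Phi_e(y)$ is total, and let $b=(m+1)e+l$. If requirement~$b$ acts at the step which begins at~$n$, then~$y$ owns~$n$ and all atoms in $W_n(\Phi_e(y))$ are banned. Each functional has infinitely many indices, and distinct requirements act at distinct steps. So it suffices to show that~$b$ acts. Suppose that it does not.

For large~$n$, $Q_b(n)$ is the set~$Q$ of columns $i<b$ which have fewer than~$b$ genuine ticks in total. If $b'\ge b$ then $Q\subseteq Q_{b'}(n)$ for all~$n$. So ticks in these columns which are not genuine can come only from the finitely many requirements below~$b$. Hence~$y$ has only finitely many ticks in columns from~$Q$.

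Take a large~$k$ with $f(d_k)\ge d_{k+1}$, and let $n\in L_k$ be a true position owned by~$y$ given by (L1). By Lemma~\ref{lem:patches}(2), some step begins at~$n$. As~$k$ is large, $y$ has no ticks in columns from~$Q$ at positions $\ge n$, and $W_p(y)$ contains an unbanned atom for every $p>n$ which~$y$ does not own. So any sufficiently long initial segment of~$y$ is, at almost all stages, a candidate for the request $(y\rest n,e,g,Q)$. By Lemma~\ref{lem:patches}(4) this request is answered, and this happens before stage $d_{k+1}\le f(n)$. So~$b$ needs attention at this step. As~$k$ is large, no requirement below~$b$ acts at this step. Hence~$b$ acts, a contradiction.
\end{proof}

\begin{claim}
$S(u)\subseteq T(y)$.
\end{claim}

\begin{proof}
Suppose that $\varphi^u_i$ is total and leaps over~$\gamma$. Then column~$i$ has infinitely many genuine ticks. Let~$k$ have colour~$\gamma$, and be large enough that $d_k\ge i$ and $\varphi^u_i(d_k)\ge d_{k+1}$. After a genuine tick in this column at a position in~$L_k$, the next one comes at a position at least $\varphi_i^u(d_k)$. So the column has at most one genuine tick in~$L_k$, and at most $d_k+1$ of them before~$d_{k+1}$.

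Every other tick of this column in~$L_k$ lies in the span of a patch followed by~$y$, which was used by some requirement~$b$ at a step beginning at some $n<d_{k+1}$. Then $i\notin Q_b(n)$, and so $b\le d_k+1$. Each requirement acts at most once, so there are at most $d_k+2$ such patches. Thus column~$i$ is quiet on~$L_k$.
\end{proof}

Since $S(u)$ is infinite, $y$ satisfies (K3). This completes the proof of Proposition~\ref{prop:splitting}.

\section{Adding leaps} \label{sec:leaps}

We turn to the reals which are not strong. In this section and the next, $\Phi$ ranges over Turing functionals with two oracles and with values in~$\YY$. When the second oracle is a finite sequence~$\beta$, we let $\Phi(x,\beta)$ be the word produced within~$|\beta|$ steps; its length is at most~$|\beta|$. We call it the \emph{output} of~$\beta$.

\begin{proposition} \label{prop:leaps}
Suppose that $S(x)$ is finite, and let $z\in2^\w$. There is a real~$s$, which is an arithmetical function of~$x$ and~$z$, such that:
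\begin{enumerate}
\item $S(x\oplus s)=S(x)\cup I(z)$; and
\item if $y\leT x\oplus s$ and $y\nleT x$, then $y\notin C$ and $T(y)\subseteq S(x)\cup I(z)$.
\end{enumerate}
\end{proposition}

The delicate part is the bound on $T(y)$. It is not hard to force many ticks into one interval~$L_k$, but all of them might lie in a single long patch. This is where we use the assumption that~$y$ is new. There are only a few patches which can cover a given tick, and after that tick we have more possibilities for~$y$ than there are patches.

\begin{proof}
Let~$V$ be the union of the intervals~$L_k$ whose colours are not in~$I(z)$. We work in the space of subsets of~$V$. A \emph{condition} is a finite binary string which is~$0$ at all positions outside~$V$. We show that (1) and~(2) hold for comeagre many $s\subseteq V$. This suffices. For the two statements are arithmetical in~$x$, $z$ and~$s$. So for some fixed~$N$ they hold for every $s\subseteq V$ which is $N$-generic relative to $x\oplus z\oplus r'$, and the $N^{\text{th}}$ jump of this oracle uniformly computes such a set.

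For a string~$\beta$ and $n\ge|\beta|$, let $\beta[n]$ be the result of padding~$\beta$ with zeros to length~$n$. If~$\beta$ is a condition then so is~$\beta[n]$. Call a colour \emph{free} if it is not in $S(x)\cup I(z)$. Since $S(x)$ is finite, free colours exist.

\begin{claim} \label{clm:insert}
Let~$\gamma$ be a free colour and let~$\beta$ be a condition. Suppose that~$x$ computes, for each $n\ge|\beta|$, a finite nonempty set~$E_n$ of binary strings extending~$\beta[n]$. Then for infinitely many~$k$ of colour~$\gamma$, all strings in $E_{d_k}$ are conditions of length less than~$d_{k+1}$.
\end{claim}

\begin{proof}
The greatest length of a string in~$E_n$ is an $x$-computable function of~$n$, which therefore does not leap over~$\gamma$. If~$k$ has colour~$\gamma$ then $L_k\subseteq V$, so every extension of $\beta[d_k]$ of length less than~$d_{k+1}$ is a condition.
\end{proof}

\begin{claim} \label{clm:split}
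Suppose that $\Phi(x,s)$ is total and not computable from~$x$ for comeagre many $s\subseteq V$ extending a condition~$\alpha$. Then every condition $\beta\succeq\alpha$ is extended by two conditions with incomparable outputs.
\end{claim}

\begin{proof}
For each $n\ge|\beta|$ there are two binary strings extending $\beta[n]$ with incomparable outputs; otherwise~$x$ would compute every total $\Phi(x,s)$ with $s\succ\beta[n]$. Let~$E_n$ be the first such pair found, and apply Claim~\ref{clm:insert}.
\end{proof}

If $s\subseteq V$ is infinite, then the function taking~$n$ to the least element of $s\cap[n,\infty)$ leaps over every colour in~$I(z)$. So suppose that (1) or~(2) fails on a nonmeagre set. By the property of Baire there is a condition~$\alpha$ such that one of the following statements, with fixed parameters, holds for comeagre many $s\subseteq V$ extending~$\alpha$. Here~$\gamma$ is a free colour.
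\begin{itemize}
\item[(a)] $h=\varphi_e^{x\oplus s}$ is total, and $h(d_k)\ge d_{k+1}$ for all $k\ge k_0$ of colour~$\gamma$.
\item[(b)] $\Phi(x,s)$ is a fixed member of~$C$ which is not computable from~$x$.
\item[(c)] $y=\Phi(x,s)$ is total and not computable from~$x$; and column~$i$ of~$y$ has infinitely many ticks, and is quiet on~$L_k$ for all $k\ge k_0$ of colour~$\gamma$.
\end{itemize}
Every condition extending~$\alpha$ is then an initial segment of some~$s$ for which the statement holds.

In case~(a), for each $n\ge|\alpha|$, $x$ can find a string $\beta_n\succeq\alpha[n]$ which makes $h(n)$ converge with a value at most~$|\beta_n|$. By Claim~\ref{clm:insert} there is some $k\ge k_0$ of colour~$\gamma$ for which $\beta_{d_k}$ is a condition which ensures that $h(d_k)<d_{k+1}$, a contradiction. Case~(b) contradicts Claim~\ref{clm:split}.

Consider case~(c). Given~$n$, we define \emph{ladders} by recursion. A $0$-ladder above a binary string~$\beta$ consists of~$\beta$ alone. A $(t+1)$-ladder above~$\beta$ consists of:
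\begin{itemize}
\item a string $\beta'\succeq\beta$, and a position $p\ge\max\{n,|\Phi(x,\beta)|\}$ at which the output of~$\beta'$ has a tick in column~$i$;
\item $P_p+1$ extensions of~$\beta'$ with pairwise incomparable outputs; and
\item a $t$-ladder above each of these extensions.
\end{itemize}
By~(c), repeated use of Claim~\ref{clm:split}, and induction on~$t$, there is a $t$-ladder above every condition extending~$\alpha$. The definition of a ladder does not mention~$V$. So given $n\ge|\alpha|$, $x$ can search for an $(n+4)$-ladder above $\alpha[n]$. By Claim~\ref{clm:insert} there is some $k\ge k_0$ of colour~$\gamma$ such that the ladder found for $n=d_k$ consists of conditions of length less than~$d_{k+1}$.

We climb this ladder. At each rung we are given a position~$p$ and $P_p+1$ strings with pairwise incomparable outputs. At most~$P_p$ patches start at or before~$p$, and the word of each of them extends at most one of these outputs. We choose a string whose output is extended by none of these words, and continue with the ladder above it. This yields positions $p_1<\dots<p_{n+4}$ in~$L_k$ and conditions $\beta_1\preceq\dots\preceq\beta_{n+4}$.

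Take $s\succ\beta_{n+4}$ satisfying~(c), and let $y=\Phi(x,s)$. Suppose that~$p_t$ and~$p_{t+1}$ lie in the span of a patch $(n',\eta)$ followed by~$y$. Then $n'\le p_t$ and $|\eta|>p_{t+1}\ge|\Phi(x,\beta_t)|$. Both~$\eta$ and $\Phi(x,\beta_t)$ are initial segments of~$y$, so the former extends the latter, contrary to the choice of~$\beta_t$. Since spans are intervals, no such span contains two of the $d_k+4$ positions~$p_t$. So column~$i$ of~$y$ is not quiet on~$L_k$, a contradiction.
\end{proof}

\section{Adding solutions} \label{sec:solutions}

\begin{proposition} \label{prop:solutions}
Suppose that~$x$ computes no solution, and let $z\in 2^\w$ be computable from~$x$. There is a real~$s$, which is an arithmetical function of~$x$ and~$z$, such that:
\begin{enumerate}
\item $x\oplus s$ computes a solution; and
\item if $y\leT x\oplus s$ and $y\nleT x$, then $y\notin C$; and if moreover~$y$ is a near-solution, then~$z$ belongs to every tag set of~$y$.
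\end{enumerate}
\end{proposition}

We fix~$x$ and~$z$ for this section. In each row, $s$ will choose a block with label taken from~$z$, and an unbanned atom in that block. These choices are of little help with any other block~$B$. The choices made before~$B$ are so few that~$x$ can try them all. The choices made after~$B$ offer so many options that we can make them irrelevant by the pigeonhole principle.

\subsection{Thick trees}

A \emph{node} is a finite initial segment of a sequence $B_0,a_0,B_1,a_1,\dots$, where~$B_n$ is a block in row~$n$ labelled $z\rest n$, and $a_n\in B_n$. The tree of nodes is computable from~$x$. If a node~$\beta$ has length~$2n$ we let $q(\beta)=q_n$. If it has length $2n+1$ and ends with the block~$B$ we let $q(\beta)=q_B$. In both cases $q(\beta)\ge2$, and~$\beta$ has $q(\beta)^{n+1}$ immediate successors.

Let $j\ge1$. A finite tree of nodes with root~$\beta$ is \emph{$j$-bushy} if each of its nodes~$\delta$, other than the leaves, has at least $q(\delta)^j$ immediate successors in the tree. (All nodes of a tree extend its root, and the root may be the only node.) A set of nodes is \emph{$j$-big above~$\beta$} if it contains all the leaves of some finite $j$-bushy tree with root~$\beta$.

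\begin{definition}
A tree~$G$ of nodes is \emph{$j$-thick} if its complement is c.e.\ in~$x$, its root has length at least~$2j$, and every $\beta\in G$ has fewer than $q(\beta)^j$ immediate successors outside~$G$. It is \emph{thick} if it is $j$-thick for some~$j$.
\end{definition}

A $j$-thick tree has no leaves, and its restriction to the extensions of any one of its nodes is $j$-thick. Every finite $j$-bushy tree with the same root as a $j$-thick tree~$G$ has a leaf in~$G$.

Fix a node of length~$2$. Let~$G_0$ consist of those extensions of it which subsequently choose no banned atom, and no block containing a protected atom. By Lemma~\ref{lem:patches}(1) and the choice of~$q_n$ and~$q_B$, $G_0$ is $1$-thick. If $B_0,a_0,B_1,a_1,\dots$ is a path of~$G_0$ then $\{a_n\}$ is $\{z\}$-valid for all $n\ge1$. So every path of~$G_0$ computes a solution.

\subsection{Reading outputs}

Given a functional~$\Phi$, let~$D_m$ be the set of nodes whose output has length at least~$m$. It is $x$-computable, uniformly in~$m$.

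\begin{lemma} \label{lem:lists}
Let~$G$ be $j$-thick, and suppose that every~$D_m$ is $(j+1)$-big above every node of~$G$. Let $g<\w$. There are a path $s=(B_0,a_0,B_1,a_1,\dots)$ of~$G$ and an $x$-computable sequence of sets $W_0,W_1,\dots$, with~$W_n$ contained in row~$n$, such that:
\begin{enumerate}
\item $y=\Phi(x,s)$ is total;
\item $|W_n\cap B|\le\lambda_B^{g+1}$ for all~$n$ and~$B$; and
\item if~$y$ has grade~$g$, then $W_n(y)\setminus B_n\subseteq W_n$ for almost all~$n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first make~$\Phi$ total. Computably in~$x$ we build finite $(j+1)$-bushy trees $F_0\subset F_1\subset\cdots$, where~$F_0$ consists of the root of~$G$. Given~$F_m$, add all immediate successors of its leaves. Above each new node~$\beta$ attach a finite $(j+1)$-bushy tree, each of whose leaves either is in~$D_{m+1}$ or has been enumerated into the complement of~$G$. The search for this tree succeeds: by assumption if $\beta\in G$, and trivially otherwise. The result is~$F_{m+1}$.

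Let $F=\bigcup_m F_m$. It is $x$-computable, and every $\delta\in F$ has at least $q(\delta)^{j+1}$ immediate successors in~$F$. For a path~$s$ of~$F$ define $\Psi(s)\in\YY$ as follows. If the leaf of~$F_{m+1}$ on~$s$ is in~$D_{m+1}$, the letter of $\Psi(s)$ at position~$m$ is that of the output of this leaf. Otherwise it is $(\emptyset,\emptyset,0)$. If~$s$ is also a path of~$G$ then $\Psi(s)=\Phi(x,s)$.

Next we thin out~$F$. Let~$\beta$ be a node of length $2n+1$ or $2n+2$, whose block in row~$n$ is~$B_n$. If $|\beta|=2n+1$, we say that the blocks of row~$n$ before~$B_n$ are \emph{due} at~$\beta$. If $|\beta|=2n+2$, the blocks of row~$n$ after~$B_n$ are due at~$\beta$. Let $v(\beta)$ be the number of subsets of the union of the blocks due at~$\beta$. We record two estimates.
\begin{itemize}
\item[(i)] For every node~$\delta$, $\prod_{\beta\preceq\delta}v(\beta)\le q(\delta)$. For no block is due twice along~$\delta$. The blocks which are due along~$\delta$ lie before row~$n$ if $|\delta|=2n$, and before the last block of~$\delta$ if~$|\delta|$ is odd.
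\item[(ii)] A block~$B$ in row~$n$ is due at no more than~$\lambda_B$ nodes. For all atoms chosen by such a node lie before~$B$. A node of length $2n+2$ is determined by its set of atoms, and a node of length $2n+1$ by this set and its last block. This leaves at most $(1+M_n)2^{N_B}$ nodes.
\end{itemize}

We treat the nodes of~$F$ in order of length, skipping those which have been removed. At a node~$\beta$, assign to each remaining path~$s$ through~$\beta$ the set of atoms which $\Psi(s)$ lists in the blocks due at~$\beta$. This takes at most $v(\beta)$ values, and is determined at a finite level of the tree which~$x$ can find. Work down from that level to~$\beta$. Give each node a value which is most frequent among its remaining immediate successors, and remove the successors with other values, along with their extensions. Every surviving node extending~$\beta$ keeps at least a fraction $1/v(\beta)$ of its immediate successors. All surviving paths through~$\beta$ now have the same value, which we call~$A_\beta$.

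The immediate successors of a surviving node~$\delta$ are removed only when we treat initial segments of~$\delta$. So the final tree~$H$ and the map $\beta\mapsto A_\beta$ are $x$-computable, and by~(i) every $\delta\in H$ has at least $q(\delta)^j$ immediate successors in~$H$. Since~$G$ is $j$-thick, $G$ and~$H$ have a common path~$s$. This gives~(1).

For a block~$B$ in row~$n$, let $W_n\cap B$ be the union of the sets $A_\beta\cap B$ of size at most~$\lambda_B^g$, where~$\beta$ ranges over the nodes of~$H$ at which~$B$ is due. Then~(2) follows from~(ii). For almost all~$n$, every block of row~$n$ other than~$B_n$ is due at some initial segment of~$s$ in~$H$. This gives~(3).
\end{proof}

\subsection{Meeting the requirements}

For $p\ge1$, let~$\cD_p$ be the class of $y\in\YY$ of grade~$p$ for which there are reals $z_1,\dots,z_p$, none of which extends $z\rest p$, such that $W_n(y)$ is $\{z_1,\dots,z_p\}$-valid for all $n\ge p$ not owned by~$y$. By compactness, $\cD_p$ is closed. A near-solution which has a tag set omitting~$z$ lies in some~$\cD_p$.

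\begin{lemma} \label{lem:density}
Let~$\Phi$ be a functional, and let~$\cD$ be either one of the classes~$\cD_p$ or a singleton. Every thick tree $G\subseteq G_0$ has a thick subtree~$G'$ satisfying one of the following:
\begin{itemize}
\item[(a)] the outputs of the nodes of~$G'$ have bounded length;
\item[(b)] the output of the root of~$G'$ has no extension in~$\cD$;
\item[(c)] the outputs of the nodes of~$G'$ are initial segments of one $x$-computable element of~$\YY$.
\end{itemize}
\end{lemma}

\begin{proof}
Say~$G$ is $j$-thick. We may assume that its root~$\alpha$ has length at least $2j+4$.

Suppose that some~$D_m$ is not $(j+1)$-big above some $\beta\in G$. Let~$G'$ consist of the nodes $\delta\in G$ extending~$\beta$ such that~$D_m$ is not $(j+1)$-big above any~$\delta'$ with $\beta\preceq\delta'\preceq\delta$. Bigness of~$D_m$ is c.e.\ in~$x$. If $\delta\in G'$, then~$D_m$ is $(j+1)$-big above fewer than $q(\delta)^{j+1}$ immediate successors of~$\delta$, since otherwise it would be $(j+1)$-big above~$\delta$. As $q^j+q^{j+1}\le q^{j+2}$ for $q\ge2$, the tree~$G'$ is $(j+2)$-thick. It is disjoint from~$D_m$, and so satisfies~(a).

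If the output of some $\beta\in G$ has no extension in~$\cD$, then the restriction of~$G$ to the extensions of~$\beta$ satisfies~(b).

So we assume that neither is the case, and show that~$G$ satisfies~(c). Note that Lemma~\ref{lem:lists} now applies above every node of~$G$. Also, since~$\cD$ is closed, $\Phi(x,s)\in\cD$ whenever~$s$ is a path of~$G$ and $\Phi(x,s)$ is total.

We claim that the outputs of the nodes of~$G$ are pairwise comparable. This is clear if~$\cD$ is a singleton. Suppose that $\cD=\cD_p$, and that $\beta_0,\beta_1\in G$ have incomparable outputs. For $b<2$, apply Lemma~\ref{lem:lists} above~$\beta_b$ with $g=p$. We obtain a path~$s_b$, a sequence $y_b=\Phi(x,s_b)$, and sets~$W^b_n$. Let~$Z_b$ be a finite set witnessing that $y_b\in\cD_p$. For large~$n$, the block chosen by~$s_b$ in row~$n$ contains no protected atom, since $G\subseteq G_0$; and its label $z\rest n$ is not an initial segment of any member of~$Z_b$. So this block contributes nothing to $Z_b$-validity. It follows that~$W^b_n$ is $Z_b$-valid for almost all~$n$ not owned by~$y_b$.

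Now $y_0\ne y_1$, so by Lemma~\ref{lem:patches}(5) only finitely many positions are owned by both. Hence $W^0_n\cup W^1_n$ is $(Z_0\cup Z_1)$-valid for almost all~$n$. It meets each block~$B$ in at most $2\lambda_B^{p+1}\le\lambda_B^{p+2}$ atoms. So the triples $(W^0_n\cup W^1_n,\emptyset,0)$ for $n\ge p+2$ are letters. Preceded by letters $(\emptyset,\emptyset,0)$, they form an $x$-computable solution. This contradiction proves the claim.

Let~$y$ be the union of the outputs of the nodes of~$G$. For each~$m$ there is a finite $(j+1)$-bushy tree with root~$\alpha$ and leaves in~$D_m$. Since $q^{j+1}-q^j\ge q^j$, its intersection with~$G$ is $j$-bushy, with leaves in~$D_m$. So~$y$ is infinite. To compute $y\rest m$ from~$x$, search for a finite $j$-bushy tree with root~$\alpha$, all of whose leaves have outputs extending one word of length~$m$. We have just seen that there is such a tree. Any such tree has a leaf in~$G$, and so the word found is $y\rest m$.
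\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:solutions}]
List the pairs $(\Phi,\cD)$, where~$\cD$ is some~$\cD_p$ or is $\{c\}$ for some $c\in C$. Build thick trees $G_0\supseteq G_1\supseteq\cdots$, with roots of increasing length, so that $G_{n+1}$ satisfies the conclusion of Lemma~\ref{lem:density} for the $n^{\text{th}}$ pair. The condition imposed on an index for~$G_{n+1}$ is arithmetical in~$x$ and~$z$, uniformly in~$n$ and an index for~$G_n$. So if we always take the least index, the union~$s$ of the roots is an arithmetical function of~$x$ and~$z$.

The sequence~$s$ is a path of every~$G_n$. As a path of~$G_0$ it computes a solution. Suppose that $y=\Phi(x,s)$ is total and lies in one of the listed classes~$\cD$. Alternatives (a) and~(b) are then impossible for the pair $(\Phi,\cD)$, and so $y\leT x$.
\end{proof}

\section{Counting birthplaces}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
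Let~$\cU$ and~$\cK$ be as in Definition~\ref{def:classes}. Part~(1) is Lemma~\ref{lem:antichain}. For $x\in\cX$ we define~$a(x)$ in two steps.
\begin{itemize}
\item If $S(x)$ is finite, apply Proposition~\ref{prop:leaps} to~$x$ with $z=x^*$, and let $\tilde x=x\oplus s$. Otherwise let $\tilde x=x$.
\item If~$\tilde x$ computes no solution, apply Proposition~\ref{prop:solutions} to~$\tilde x$ with $z=x$, and let $a(x)=\tilde x\oplus s$. Otherwise let $a(x)=\tilde x$.
\end{itemize}
This map is arithmetical. The set $S(\tilde x)$ is infinite, $a(x)$ computes a solution, and neither step adds a member of~$C$. This gives~(2).

Suppose that~$x$ is a birthplace of $y\in\cK$. Depending on whether~$\tilde x$ computes~$y$, one of the two propositions applies to~$y$. We conclude that either:
\begin{itemize}
\item[(A)] $T(y)\setminus I(x^*)$ is finite; or
\item[(B)] $x$ belongs to every tag set of~$y$.
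\end{itemize}
By Lemma~\ref{lem:colours}(2) and the injectivity of $x\mapsto x^*$, at most one~$x$ satisfies~(A), and for it $x^*\leT y^*$. By Lemma~\ref{lem:tags}, only finitely many~$x$ satisfy~(B). Each of them is computable from $y\oplus\emptyset'$, and so again $x^*\leT y^*$.

Next let $u\in\cU$, and fix a solution $w\leT u$. Suppose that~$x$ is a birthplace of~$u$. If~$\tilde x$ computes no solution then $w\nleT\tilde x$, and so~$x$ belongs to every tag set of~$w$. Otherwise $a(x)=\tilde x$. Since $a(x)\ne x$, the set $S(x)$ is then finite, and $S(u)\subseteq S(\tilde x)=S(x)\cup I(x^*)$. The same two lemmas show that there are only finitely many such~$x$, and that they satisfy $x^*\leT u^*$. This proves~(3).

For~(4), given $u\in\cU$, let~$Z$ be as in Proposition~\ref{prop:splitting}. Let $m=|Z|+1$, and take $y_0,\dots,y_m$ from that proposition. Let~$x$ be a birthplace of some~$y_l$. In case~(B), $x\in Z$. In case~(A), $S(u)\setminus I(x^*)$ is finite, since $S(u)\subseteq T(y_l)$. This last condition does not depend on~$l$, and holds for at most one~$x$. So $y_0,\dots,y_m$ have at most $|Z|+1=m$ birthplaces between them.
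\end{proof}

\end{document}
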